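\documentclass[12pt]{iopart}
\usepackage{iopams}
\eqnobysec
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\nn}{\nonumber \\}
\newcommand{\qed}{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title[A short proof of superintegrability]{A short proof of superintegrability for the Hamiltonians with reflection in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the Hamiltonians with reflection of Post, Vinet and Zhedanov are maximally superintegrable for all rational $k=p/q$. The additional constant of motion is a monomial $W^qD^p$ in two commuting second-order operators. Its conservation follows from two elementary commutators and the Leibniz rule. No wave functions, orthogonal polynomials or energy-dependent operators are used. The monomial is identified with the integral of the recurrence approach, and the symmetry algebra is obtained in factorized form.
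\end{abstract}

\section{Introduction}

A quantum Hamiltonian in two dimensions is integrable when it commutes with a second, independent operator. It is maximally superintegrable when it is one of three algebraically independent conserved operators \cite{MPW}. If the Schr\"odinger equation separates, the second operator comes with the separation. The difficulty is to find the third, whose order may be arbitrarily high.

The TTW family \cite{TTW}, labeled by a parameter $k$, is the standard example. Kalnins, Kress and Miller proved its superintegrability for rational $k$, first by an expansion method \cite{KKM1} and then from recurrence relations for the wave functions \cite{KKM2}. It has also been treated by composing first-order shift operators \cite{CKNO,BHKN}.

Post, Vinet and Zhedanov \cite{PVZ} introduced a related family whose Hamiltonians contain a reflection, and showed that it is superintegrable for $k=p/q$. Their integral is assembled from ladder operators for the Laguerre and little $-1$ Jacobi polynomials. Its radial part is a product of $p$ different energy-dependent factors, in which the energy is moved to the right and replaced by the Hamiltonian. Conservation is then established by a Wronskian argument, or by two inductions that keep track of this ordering. The closest later work is that of Marquette and Parr \cite{MP}, who dispense with the wave functions and determine the full symmetry algebra, also on curved spaces. They find the ladder operators from series expansions, and their radial operators again contain the Hamiltonian.

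We show here that the ordering problem disappears when the powers of the radius are distributed differently between the two parts of the integral. There are three \emph{mutually commuting} operators $\nabla$, $D$ and $W$ such that
\be\label{key}
[H,D]=4\nabla D,\qquad [H,W]=-4k\nabla W .
\ee
It follows at once that $W^qD^p$ is conserved when $p=kq$.

Several ingredients are borrowed. Ra\~nada \cite{R1} wrote the integral of the classical TTW system as a product of powers of two functions with proportional logarithmic time derivatives, and later suggested replacing the functions by operators \cite{R2}. Equations \eref{key} can be viewed as a quantum version of his argument. The operators $\nabla\pm\omega$ below are the usual shift operators of the radial oscillator divided by $r$, a device familiar from Rayleigh's formulas for Bessel functions. The angular anticommutation relations are due to Vinet and Zhedanov \cite{VZ}, and the operators $J_\pm$ are those of \cite{TVZ,PVZ}. We write them as commutators, as is done for the intertwiners of Hecke algebras. What we have not found in the literature is the commuting triple in \eref{key} and the resulting proof. Everything that is used will be derived.

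We proceed as follows. Section 2 recalls the Hamiltonians. In section 3, we state the theorem, prove the two relations \eref{key} and deduce superintegrability. The algebra relations, which the proof does not need, are computed afterwards. The appendix identifies our integrals with those of \cite{PVZ}.

\section{The family of Hamiltonians}

Let $(r,\theta)$ be polar coordinates, $\phi=k\theta$ and $Rf(\phi)=f(-\phi)$. The Hamiltonians of \cite{PVZ} are
\be\label{H}
H=-\partial_r^2-\frac1r\partial_r+\omega^2r^2+\frac{k^2}{r^2}Q^2,
\ee
where
\be\label{Q}
Q=\left(\partial_\phi-\frac{\beta}{2\cos\phi}\right)R-\frac{\alpha}{2\sin\phi}.
\ee
The angular part is the extended Scarf I Hamiltonian \cite{SUSY},
\[
Q^2=-\partial_\phi^2+\frac\alpha2\,\frac{\frac\alpha2-\cos\phi\,R}{\sin^2\phi}+\frac\beta2\,\frac{\frac\beta2-\sin\phi}{\cos^2\phi}.
\]
Clearly $[H,Q]=0$. The parameters $\omega,\alpha,\beta$ may be any real numbers. Since \eref{H} depends on $k$ only through $k^2$, we take $k>0$.

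By an operator we mean a finite sum
\be\label{op}
\sum_{i,j}(f_{ij}+g_{ij}R)\,\partial_r^i\partial_\phi^j ,
\ee
where $f_{ij}$ and $g_{ij}$ are smooth functions on $r>0$, $0<|\phi|<\pi/2$. All our identities hold between such operators. The dagger denotes the formal adjoint for the measure $r\,dr\,d\phi$, so that $H^\dagger=H$ and $Q^\dagger=Q$.

\section{Superintegrability}

Define
\bea
\nabla=\frac1{r^2}\left(r\partial_r-kQ\right),\qquad D=\nabla^2-\omega^2,\label{defD}\\
Z_\pm=\sin\phi\pm\cos\phi\,R,\qquad J_\pm=[Z_\pm,Q],\qquad W=r^{2k}J_-J_+ .\label{defW}
\eea

\begin{theorem}
Let $k=p/q$ with $p$ and $q$ positive integers, and set $\Xi=W^qD^p$.
\begin{enumerate}
\item The operators $\Xi$ and $\Xi^\dagger$ commute with $H$, and
\be\label{QXi}
[Q,\Xi]=2q\,\Xi,\qquad [Q,\Xi^\dagger]=-2q\,\Xi^\dagger .
\ee
\item The formally self-adjoint integrals $H$, $Q$ and $S=\Xi+\Xi^\dagger$ are algebraically independent: the monomials $S^aQ^bH^c$ are linearly independent. Thus $H$ is maximally superintegrable.
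\item For $\omega\neq0$, the integrals $\Xi_1$ and $\Xi_2$ of \cite{PVZ}, recalled in the appendix, are $(-4\omega)^{-p}\,\Xi$ and $(-4\omega)^{-p}\,\Xi^\dagger$. In particular they commute with $H$.
\end{enumerate}
\end{theorem}

The proof rests on two lemmas, both valid for every real $k$.

\subsection{The radial factor}

\begin{lemma}
We have
\be\label{Hnabla}
H=-r^2D-2(kQ+1)\nabla\qquad\mbox{and}\qquad [H,D]=4\nabla D .
\ee
\end{lemma}
{\bf Proof}: Since $r\partial_r\,r^{-2}=r^{-2}(r\partial_r-2)$, we have $r^2\nabla^2=r^{-2}(r\partial_r-kQ-2)(r\partial_r-kQ)$. Hence
\[
r^2\nabla^2+2(kQ+1)\nabla=r^{-2}(r\partial_r+kQ)(r\partial_r-kQ)=\omega^2r^2-H ,
\]
which is the first identity. Now $\nabla$ commutes with $Q$, and $[\nabla,r^2]=2$. Therefore $[D,r^2]=4\nabla$ and $[H,D]=[D,r^2]D=4\nabla D$. \qed

\subsection{The angular factor}

\begin{lemma}
The operator $W$ commutes with $\nabla$, and
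\be\label{HW}
[Q,W]=2W,\qquad [H,W]=-4k\nabla W .
\ee
\end{lemma}
{\bf Proof}: The reflection commutes with $\cos\phi$ and anticommutes with $\sin\phi$ and $\partial_\phi$. Thus \eref{Q} gives
\[
\{Q,\sin\phi\}=-\cos\phi\,R-\alpha,\qquad \{Q,\cos\phi\,R\}=-\sin\phi-\beta .
\]
With $A_\pm=Q\pm\frac12$, the sum and difference of these relations read
\be\label{AZ}
\{A_\pm,Z_\pm\}=-(\alpha\pm\beta).
\ee
Since $J_\pm=[Z_\pm,A_\pm]$, it follows that $\{A_\pm,J_\pm\}=[\{A_\pm,Z_\pm\},A_\pm]=0$. In other words,
\be\label{QJ}
QJ_\pm=-J_\pm(Q\pm1).
\ee
Using this twice, we get $QJ_-J_+=J_-J_+(Q+2)$, that is, $[Q,W]=2W$.

Both $[r\partial_r,W]$ and $[kQ,W]$ are therefore equal to $2kW$. As $W$ also commutes with $r$, it commutes with $\nabla$, and hence with $D$. Only the term $-2kQ\nabla$ of \eref{Hnabla} fails to commute with $W$, and it contributes $-4k\nabla W$. \qed

\subsection{The constants of motion}

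{\bf Proof of Theorem 1}: (i) Since $\nabla$ commutes with $W$ and $D$, the Leibniz rule and the two lemmas give
\be\label{main}
[H,W^qD^p]=4(p-kq)\,\nabla\,W^qD^p=0 .
\ee
Likewise $[Q,W]=2W$ and $[Q,D]=0$ give $[Q,\Xi]=2q\,\Xi$. The statements on $\Xi^\dagger$ follow by taking adjoints.

(ii) Call the degree of an operator \eref{op} the lexicographically largest pair $(i,j)$ that occurs in it. The operators $H$, $D$, $Q$ and $J_\pm$ have degrees $(2,0)$, $(2,0)$, $(0,1)$ and $(0,1)$. Their leading coefficients are $-1$, $r^{-2}$, $-R$ and $-2Z_\pm R$, which are all invertible because $R^2=Z_\pm^2=1$. Up to lower terms, moving a derivative through a coefficient at most replaces $R$ by $-R$, and this preserves invertibility. So degrees add in products of these operators, and $\Xi^aQ^bH^c$ has degree $(2pa+2c,\,2qa+b)$. For fixed $a$ these degrees are distinct. Hence $\Xi^af(Q,H)\neq0$ for every nonzero polynomial $f$.

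Suppose now that $\sum_{a=0}^N S^af_a(Q,H)=0$ with $f_N\neq0$, and expand $S=\Xi+\Xi^\dagger$. By \eref{QXi}, each term lies in an eigenspace of the map $[Q,\,\cdot\,]$. The only term with eigenvalue $2qN$ is $\Xi^Nf_N(Q,H)$. It must then vanish, a contradiction. (The same argument applies to symmetrized monomials, since moving $Q$ through $\Xi$ only adds lower powers of $Q$.)

(iii) This is a comparison of definitions, carried out in the appendix. \qed

\subsection{Algebra relations}

The algebra generated by $H$, $Q$, $\Xi$ and $\Xi^\dagger$ closes through \eref{QXi} and the following formulas, which determine $[\Xi,\Xi^\dagger]$ and $\{\Xi,\Xi^\dagger\}$. Relations of this form were obtained in \cite{PVZ,MP}.

\begin{proposition}
We have $\Xi^\dagger\Xi=F(Q,H)$ and $\Xi\,\Xi^\dagger=F(Q-2q,H)$, where
\bea
F(Q,H)=\prod_{i=0}^{q-1}G(Q+2i)\prod_{j=0}^{p-1}\left[H^2-4\omega^2(kQ+2j+1)^2\right],\\
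G(Q)=\left[(2Q+1)^2-(\alpha+\beta)^2\right]\left[(2Q+3)^2-(\alpha-\beta)^2\right].
\eea
\end{proposition}
{\bf Proof}: By \eref{AZ}, $A_\pm^2$ commutes with $Z_\pm$. Hence
\[
J_\pm^2=\{A_\pm,Z_\pm\}^2-4A_\pm^2=(\alpha\pm\beta)^2-(2Q\pm1)^2 .
\]
Also $J_\pm^\dagger=-J_\pm$, because $Z_\pm^\dagger=Z_\pm$. With \eref{QJ}, this gives $W^\dagger W=r^{4k}J_+J_-^2J_+=r^{4k}G(Q)$, and so
\[
\Xi^\dagger\Xi=\prod_{i=0}^{q-1}G(Q+2i)\;(D^\dagger)^p\,r^{4p}D^p .
\]

For the radial part, put $m=kQ+2j+1$. From $\nabla^\dagger=-\nabla-2kQ/r^2$ and $[\nabla,r^2]=2$, we find
\begin{eqnarray*}
D^\dagger r^{4j+4}&=&r^{4j}\left[(r^2\nabla+2m)(r^2\nabla+2m+2)-\omega^2r^4\right]\\
&=&r^{4j}\left[r^4D+4(m+1)r^2\nabla+4m(m+1)\right].
\end{eqnarray*}
On the other hand, $H-4j\nabla=-(r^2D+2m\nabla)$ has the square
\[
(H-4j\nabla)^2=\left[r^4D+4(m+1)r^2\nabla+4m(m+1)\right]D+4\omega^2m^2 .
\]
By Lemma 1, $(H-4j\nabla)D^j=D^jH$. Therefore
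\[
D^\dagger r^{4j+4}D^{j+1}=r^{4j}D^j\,(H^2-4\omega^2m^2).
\]
Applying this for $j=p-1,\dots,0$ proves the first formula. It implies, by \eref{QXi}, that $\left(\Xi\,\Xi^\dagger-F(Q-2q,H)\right)\Xi=0$. The factor $\Xi$ can be cancelled because its leading coefficient is invertible. \qed

\subsection{Case $k=1$}

Here $\Xi=r^2J_-J_+(\nabla^2-\omega^2)$, with $[Q,\Xi]=2\Xi$, and
\begin{eqnarray*}
\fl \Xi^\dagger\Xi=\left[H^2-4\omega^2(Q+1)^2\right]\left[(2Q+1)^2-(\alpha+\beta)^2\right]\left[(2Q+3)^2-(\alpha-\beta)^2\right],\\
\fl \Xi\,\Xi^\dagger=\left[H^2-4\omega^2(Q-1)^2\right]\left[(2Q-3)^2-(\alpha+\beta)^2\right]\left[(2Q-1)^2-(\alpha-\beta)^2\right].
\end{eqnarray*}

\section{Conclusion}

The superintegrability of the Hamiltonians \eref{H} for rational $k$ has been reduced to the two commutators \eref{key}, which do not involve $p$ or $q$. Rationality enters only in the last step, through the factor $p-kq$ in \eref{main}. Once $[Q,W]=2W$ is known, the form of $Q$ plays no further role in that equation. Hence $(r^{2k}J)^qD^p$ commutes with \eref{H} for any angular operators $Q$ and $J$ with $[Q,J]=2J$.

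We have not discussed self-adjoint extensions, nor sought integrals of minimal order. Lower-order integrals exist when $k$ in lowest terms has an even numerator \cite{MP}. It would be interesting to know whether a commuting triple as in \eref{key} also exists for the curved models of that paper.

\appendix
\section{Comparison with the recurrence approach}

We prove part (iii) of Theorem 1. Let $y=\omega r^2$ and
\be\label{K}
\fl K_{\nu,E}=(1+\nu)\partial_y+\frac{E}{4\omega}-\frac{\nu(1+\nu)}{2y},\qquad K^j_{\nu,E}=K_{\nu+2j-2,E}\cdots K_{\nu+2,E}K_{\nu,E}.
\ee
The operators $K^j_{\pm kQ,H}$ are obtained by setting $\nu=\pm kQ$, moving $E$ to the right and replacing it by $H$. The integrals of \cite{PVZ} are
\be\label{Xi12}
\Xi_1=(J_-J_+)^qK^p_{kQ,H},\qquad \Xi_2=(J_+J_-)^qK^p_{-kQ,H}.
\ee
By \eref{AZ}, our $J_\pm$ equal $Z_\pm(2Q\pm1)+\alpha\pm\beta$. These are the angular ladder operators of \cite{PVZ} with the gauge transformation undone: conjugation by $\Phi_0=|\sin\phi|^{\alpha/2}\cos^{\beta/2}\phi\,(1+\sin\phi)^{1/2}$ turns the operator $(1-\sin\phi)R$ used there into $\cos\phi\,R$.

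Two misprints in the arXiv text of \cite{PVZ} are corrected in these definitions. First, $E/4\omega$ is printed with a minus sign. The lowering property stated there requires the plus sign, since $K_{\nu,E}$ must annihilate $y^{\nu/2}e^{-y/2}$ when $E=2\omega(\nu+1)$. Second, $J_-J_+$ and $J_+J_-$ are interchanged. The order in \eref{Xi12} is the one that gives the relation $[\Xi_1,Q]=-2q\,\Xi_1$ stated there. Both corrections agree with the operators used in \cite{MP}.

In our notation, $4\omega K_{kQ+2j,E}=E+2(kQ+2j+1)(\nabla-2jr^{-2})$. The operators $L_j=(4\omega)^jK^j_{kQ,H}$ are thus determined by
\[
L_0=1,\qquad L_{j+1}=L_jH+2(kQ+2j+1)(\nabla-2jr^{-2})L_j .
\]
This recursion is solved by $L_j=(-r^2)^jD^j$. Indeed, $(\nabla-2jr^{-2})r^{2j}=r^{2j}\nabla$ and $D^jH=(H-4j\nabla)D^j$, so by \eref{Hnabla} the right-hand side becomes
\[
(-r^2)^j\left[H+2(kQ+1)\nabla\right]D^j=(-r^2)^{j+1}D^{j+1}.
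\]
Since $W^q=r^{2p}(J_-J_+)^q$, we conclude that $(-4\omega)^p\,\Xi_1=W^qD^p=\Xi$.

Replacing $kQ$ by $-kQ$ leaves $H$ unchanged and turns $\nabla$ into $-\nabla^\dagger$, hence $D$ into $D^\dagger$. Moreover $J_\pm^\dagger=-J_\pm$ gives $W^\dagger=r^{2k}J_+J_-$. The same computation therefore yields $(-4\omega)^p\,\Xi_2=(W^\dagger)^q(D^\dagger)^p$. This is $\Xi^\dagger$, because $W$ and $D$ commute. \qed

\end{document}
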